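# Short proofs of the extremal bounds for the square energies of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s^+$ and $s^-$ be the sums of the squares of the positive and of the negative adjacency eigenvalues of a graph with $n$ vertices, $m$ edges and domination number $\gamma$. Zhang proved that $\min(s^+,s^-)\ge n-\gamma$, and that $s^+\ge m^{6/7-o(1)}$ and $s^-=\Omega(m^{1/2})$ with optimal exponents. We give short, self-contained proofs of both theorems. The first follows from expanding one squared norm, with no induction. The second follows from deleting a longest row of the positive part of the adjacency matrix. This argument gives $s^+\ge 2^{-8/7}m^{6/7}$, which removes the $o(1)$, as Zhang conjectured.

## 1. Introduction

Let $G$ be a finite simple graph with $n$ vertices, $m$ edges and adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Its *square energies* are
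$$s^+(G)=\sum_{\lambda_i>0}\lambda_i^2,\qquad s^-(G)=\sum_{\lambda_i<0}\lambda_i^2 .$$
A set of vertices is *dominating* if every vertex outside it has a neighbour in it. The least size of such a set is $\gamma(G)$.

We prove the two main theorems of Zhang [9, Theorems 1.3 and 1.13], the second in a stronger form.

**Theorem 1.** *Every graph satisfies $\min(s^+(G),s^-(G))\ge n-\gamma(G)$.*

**Theorem 2.** *Every graph satisfies*
$$m\le (16\lambda_1)^{1/3}\,s^+(G). \tag{1}$$
*Moreover,*
$$s^+(G)\ge 2^{-8/7}m^{6/7}\qquad\text{and}\qquad s^-(G)\ge\sqrt{m/2}. \tag{2}$$
*Each bound in (2) is attained, up to a constant factor, by graphs with arbitrarily many edges.*

### Previous results

**The vertex bound.** Elphick, Farber, Goldberg and Wocjan [4] conjectured that $\min(s^+,s^-)\ge n-1$ for connected graphs. Zhang proved Theorem 1 as a step towards this. At the same time, Akbari, Kumar, Mohar and Pragada [1] obtained the bound $3n/4$ for connected graphs with $n\ge4$.

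Zhang reduces Theorem 1 to graphs with a dominating vertex. He then removes vertices of induced three-vertex paths one at a time, using a lemma on $3\times3$ matrices whose last step is checked by computer. The graphs that remain need a separate spectral analysis.

Liu, Tang and Zhang [7] have since proved the full conjecture. Theirs is the strongest general bound in terms of $n$, and applying it to each component gives Theorem 1. They prove an inequality for doubly nonnegative matrices by induction. At a cut vertex they split a Gram representation orthogonally. Otherwise they average over all vertex deletions and combine the result with a second estimate. Hu and Han [6] shortened this last step. This induction does not stay within graphs that have a dominating vertex, since it deletes that vertex too.

**The edge bound.** Zhang [9] proved
$$s^+=\Omega\big(m^{6/7}/(\log\log m)^{8/3}\big)\qquad\text{and}\qquad s^-=\Omega(m^{1/2}).$$
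His proof for $s^+$ combines a triangle-counting argument of Räty, Sudakov and Tomon [8], an inequality relating square energy to maximum cuts, and a partition of the vertices into $O(\log\log m)$ degree classes. He conjectured that the logarithmic factor can be removed [9, Conjecture 7.5]. Examples with $s^+=O(m^{6/7})$ are due to Elphick and Linz [5].

### What is new

* **A direct proof of Theorem 1.** It treats both signs together. It uses no induction, cut vertices, averaging, spectra of special graphs or numerical verification. The new step is the choice of weights in Lemma 3. We do not reprove the stronger bound of [7].
* **Inequality (1) and its proof.** A single vertex-deletion step replaces the degree classes and the maximum-cut inequality. It also proves [9, Conjecture 7.5], which to our knowledge was open.

Several ideas are borrowed. The partition by a dominating set, and the use of submatrices of the spectral parts to estimate square energies, come from [9]. Entrywise squares of positive semidefinite matrices are used in [2, 3, 7]. The numbers $a_i$ below correspond to the "folding" of non-edges onto the diagonal in [7]. Inequality (6) is a one-vertex form of the triangle-counting argument in [8, 9].

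### Notation

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. PSD means real symmetric positive semidefinite. By the spectral theorem, the adjacency matrix can be written as
$$A=P-N,\qquad P,N\text{ PSD},\qquad PN=NP=0,$$
and then $s^+(G)=\|P\|^2$ and $s^-(G)=\|N\|^2$.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $A$ be the adjacency matrix of a graph on $\{0,1,\dots,k\}$ in which $0$ is adjacent to every other vertex. Then every PSD matrix $X$ of the same size satisfies*
$$\sum_{u,v=0}^k\big(A_{uv}-|X_{uv}|\big)^2\ge k .$$

*Proof.* Put $x_{uv}=|X_{uv}|$. Replacing $X$ by $X+\varepsilon I$ and letting $\varepsilon\to0$, we may assume that its diagonal is positive. Below, $i$ and $j$ range over $1,\dots,k$, pairs are ordered, and non-adjacency $i\not\sim j$ includes the case $i=j$. Define
$$a_i=\Big(\sum_{j:\,j\not\sim i}x_{ij}^2\Big)^{1/2}\ge x_{ii}>0,\qquad b_i=\max\Big(\frac1{a_i}-1,\;0\Big).$$
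The sum that we must bound is
$$F=x_{00}^2+\sum_{i\sim j}(1-x_{ij})^2+\sum_i\big[a_i^2+2(1-x_{0i})^2\big]. \tag{3}$$

First, for all $i,j$,
$$b_ib_jx_{ij}^2\le(1-x_{ij})^2. \tag{4}$$
This is trivial if $b_ib_j=0$. Otherwise $x_{ij}\le\sqrt{x_{ii}x_{jj}}\le\sqrt{a_ia_j}<1$, and so
$$b_ib_jx_{ij}^2\le(1-a_i)(1-a_j)\le\big(1-\sqrt{a_ia_j}\big)^2\le(1-x_{ij})^2 .$$

Now choose vectors $y_u$ with $X_{uv}=y_u^{\mathsf T}y_v$. Using (4) when $i\sim j$, and $b_ib_j\le(b_i^2+b_j^2)/2$ when $i\not\sim j$, we get
$$
\begin{aligned}
0\le\Big\|y_0y_0^{\mathsf T}-\sum_i b_i\,y_iy_i^{\mathsf T}\Big\|^2
&=x_{00}^2-2\sum_i b_ix_{0i}^2+\sum_{i,j}b_ib_jx_{ij}^2\\
&\le x_{00}^2-2\sum_i b_ix_{0i}^2+\sum_{i\sim j}(1-x_{ij})^2+\sum_i b_i^2a_i^2 .
\end{aligned}
$$
This bounds the first two terms of (3) from below, and gives
$$F\ge\sum_i\Big[(1-b_i^2)a_i^2+2b_ix_{0i}^2+2(1-x_{0i})^2\Big]. \tag{5}$$
If $a_i\ge1$, then $b_i=0$ and the $i$th bracket is at least $1$. If $a_i<1$, it equals
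$$(2a_i-1)+\frac{2x_{0i}^2}{a_i}-4x_{0i}+2=1+\frac{2(x_{0i}-a_i)^2}{a_i}\ge1 .$$
Hence $F\ge k$. ∎

*Proof of Theorem 1.* We have $s^-(G)=\|A-P\|^2$ and $s^+(G)=\|A+N\|^2$. Since $A_{uv}\ge0$, each square energy is at least
$$\sum_{u,v}\big(A_{uv}-|X_{uv}|\big)^2$$
for a PSD matrix $X$, namely $P$ or $N$.

Take a minimum dominating set, and assign every other vertex to one of its neighbours in that set. This partitions the vertices into $\gamma(G)$ parts, each containing a vertex adjacent to the rest of its part. Principal submatrices of $X$ are PSD. So, by Lemma 3, the pairs $(u,v)$ inside a part $U$ contribute at least $|U|-1$ to the sum. All other terms are nonnegative, and adding over the parts gives $n-\gamma(G)$. ∎

*Remark.* The weights interpolate between two extremal examples. With $X=P$, the star $K_{1,k}$ has $a_i=1/2$ and $b_i=1$. The clique $K_{k+1}$ has $a_i=k/(k+1)$ and $b_i=1/k$. In both cases the squared norm in the proof vanishes, and $F=k$.

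## 3. Proof of Theorem 2

### Inequality (1)

We use induction on $n$, the case $n=1$ being trivial. Let $p_u$ be the row of $P$ indexed by $u$. Choose a vertex $v$ for which $r=\|p_v\|$ is largest, and let $d$ be its degree.

Put $B=P+N$. This matrix is PSD, and
$$B=2P-A,\qquad B^2=A^2,\qquad B^3=2P^3-A^3 .$$
If $e_v$ is the standard basis vector at $v$, then $d=(B^2)_{vv}=\langle B^{1/2}e_v,B^{3/2}e_v\rangle$. Also $A_{vv}=0$, $(A^3)_{vv}\ge0$ and $P_{vv}\le r$. The Cauchy–Schwarz inequality therefore gives
$$d^2\le B_{vv}\,(B^3)_{vv}\le4r\,(P^3)_{vv}. \tag{6}$$

We bound $(P^3)_{vv}$ in two ways. The eigenvalues of $P$ lie in $[0,\lambda_1]$, so
$$(P^3)_{vv}\le\lambda_1(P^2)_{vv}=\lambda_1r^2 .$$
Also $P^3=AP^2$, so by the choice of $v$,
$$(P^3)_{vv}=\sum_{u\sim v}\langle p_u,p_v\rangle\le d\,r^2 .$$
Squaring (6) and using each bound once gives $d^4\le16\lambda_1d\,r^6$. Hence
$$d\le(16\lambda_1)^{1/3}r^2. \tag{7}$$

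Delete row and column $v$ from $A$ and $P$ to obtain $A'$ and $P'$. The matrix $P'-A'$ is a principal submatrix of $N$, so it is PSD. By the min–max principle, the $j$th largest eigenvalue of $A'$ is at most that of $P'$, for every $j$. Therefore
$$s^+(G-v)\le\|P'\|^2\le s^+(G)-r^2. \tag{8}$$
The largest eigenvalue of $G-v$ is at most $\lambda_1$. The induction hypothesis, (7) and (8) now give
$$m=(m-d)+d\le(16\lambda_1)^{1/3}\big(s^+(G-v)+r^2\big)\le(16\lambda_1)^{1/3}s^+(G).$$

### The bounds (2)

Since $\lambda_1^2\le s^+(G)$, inequality (1) gives $m^3\le16\,s^+(G)^{7/2}$. This is the first bound.

For the second, we may assume that $m\ge1$. Discard the isolated vertices, which changes neither $m$ nor $s^-$. A maximal independent set and its complement are then both dominating, so $\gamma(G)\le n/2$. By Theorem 1,
$$s^-(G)\ge n/2\ge\sqrt{m/2}.$$

### Sharpness

The clique $K_n$ has $s^-=n-1\le\sqrt{2m}$.

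For $s^+$, sharpness is known from the generalized quadrangles in [5]. For completeness we verify a related example, a variant of the classical Cayley graph of an elliptic quadric.

Let $q$ be a prime, and let $V=\mathbb F_q\times\mathbb F_{q^2}\times\mathbb F_q$. For $z\in\mathbb F_{q^2}$ put $w_z=(1,z,z^{q+1})\in V$. Join two elements of $V$ when their difference is $tw_z$ for some $t\in\mathbb F_q^\times$ and some $z$. This Cayley graph has $q^4$ vertices and degree $q^2(q-1)$, so $m\ge q^7/4$.

Its eigenvalues are indexed by the $\mathbb F_q$-linear forms $\ell$ on $V$. They are
$$\sum_z\sum_{t\ne0}e^{2\pi i\,t\ell(w_z)/q}=q\,h_\ell-q^2,\qquad\text{where } h_\ell=\#\{z:\ell(w_z)=0\}.$$
Every linear form can be written as $\ell(x,z,y)=\alpha x+\beta z+\beta^qz^q+\delta y$, with $\alpha,\delta\in\mathbb F_q$ and $\beta\in\mathbb F_{q^2}$. If $\ell\neq0$, then $\ell(w_z)$ is a nonzero polynomial in $z$ of degree at most $q+1$. So $h_\ell\le q+1$, and the eigenvalue is at most $q$. The form $\ell=0$ gives the degree, which is less than $q^3$. Hence
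$$s^+\le q^6+q^4\cdot q^2=2q^6\le2(4m)^{6/7}.$$
This completes the proof of Theorem 2. ∎
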